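\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\FL#1{\lfloor #1\rfloor}
\def\CL#1{\lceil #1\rceil}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\rev{{\mathrm{rev}}}
\def\ser#1{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\lead}{lead}

\begin{document}

\title{Large acyclic graphs with at least $2\ell+1$ vertices\\
are $\ell$-reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n$-vertex graph is {\it $\ell$-reconstructible} if it is determined by the
multiset of its induced subgraphs with $n-\ell$ vertices. Kostochka, Nahvi,
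West, and Zirlin showed that when $n\ge2\ell+1$ and $(n,\ell)\ne(5,2)$, this
multiset reveals whether the graph is acyclic. We show that for all
sufficiently large $n$ it determines the acyclic graph itself. In particular,
N\'ydl's conjecture from 1990 holds for all but finitely many trees. The
threshold $2\ell+1$ is sharp; the best earlier threshold for trees was
$6\ell+11$.
\end{abstract}

\section{Introduction}

The {\it $k$-deck} of a graph lists, with multiplicity, the isomorphism types
of its $k$-vertex induced subgraphs. A graph with $n$ vertices is
{\it $\ell$-reconstructible} if no other graph has its $(n-\ell)$-deck. By
Kelly's Lemma~\cite{Kel}, the $k$-deck gives the number of copies of every
graph with at most $k$ vertices. Trees with at least three vertices are
$1$-reconstructible~\cite{Kel}, and trees with at least six vertices are
$2$-reconstructible~\cite{Gil,Man}. N\'ydl proposed a threshold for general
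$\ell$.

\begin{conjecture}[\cite{N90}]\label{nydl}
For $n\ge\max\{4,2\ell+1\}$, nonisomorphic $n$-vertex trees have different
$(n-\ell)$-decks.
\end{conjecture}

As Bondy and Hemminger~\cite{BH} observed, reconstructing the graphs in a
family involves two tasks: recognizing from the deck that the graph belongs to
the family, and telling the members of the family apart. For acyclic graphs,
Kostochka, Nahvi, West, and Zirlin completed the first task.

\begin{theorem}[\cite{KNWZa}]\label{recog}
If $n\ge2\ell+1$ and $(n,\ell)\ne(5,2)$, then every graph having the same
$(n-\ell)$-deck as an acyclic $n$-vertex graph is acyclic.
\end{theorem}

We complete the second task, with the same threshold, for all large $n$. Call
two forests {\it $k$-equivalent} if they contain equally many copies of each
tree with at most $k$ vertices.

\begin{theorem}\label{main}
There is a constant $n_0$ such that for $n\ge n_0$, any two
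$(\FL{n/2}+1)$-equivalent forests with $n$ vertices are isomorphic.
\end{theorem}

Since $n\ge2\ell+1$ implies $n-\ell\ge\FL{n/2}+1$, the two theorems combine
(taking $n_0>5$) to strengthen recognition to reconstruction.

\begin{corollary}
For $n\ge\max\{n_0,2\ell+1\}$, every $n$-vertex acyclic graph is
$\ell$-reconstructible.
\end{corollary}

The bound $2\ell+1$ cannot be lowered, since for every $n\ge6$ there are two
$n$-vertex trees with the same $\FL{n/2}$-deck~\cite{N90,KQRW}. Thus the exact
threshold for trees and forests is $2\ell+1$ for all large $\ell$, as
conjectured for trees in~\cite{KNWZa}.

Groenland, Johnston, Scott, and Tan~\cite{GJST} obtained the first linear
threshold for trees, $(9+o(1))\ell$, and asked whether $(2+o(1))\ell$ suffices.
The best previous bound was $6\ell+11$, due to Kostochka, Nahvi, West, and
Zirlin~\cite{KNWZt}. For caterpillars, Hunter~\cite{Hun} came within an
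additive constant of N\'ydl's bound, and Kostochka, Qu, Ritter, and
West~\cite{KQRW} reached it for $n\ge48$.

Some restriction on $n$ is necessary in Theorem~\ref{main}. A computer search
in~\cite{GJST} found two $13$-vertex trees with the same $7$-deck, and it
confirmed Conjecture~\ref{nydl} for the other $n$ up to $25$. We do not compute
$n_0$, and our argument would give a very large value. The range $25<n<n_0$
remains open.

The proof counts {\it limbs}, the components left by deleting an edge. The
limbs with at most $n/2$ vertices determine a tree, but a copy of a small tree
inside a card does not show whether it is a limb. We remove the false copies by
weighting each copy with a polynomial in the numbers of its outside neighbors.
Moments of such numbers were used in~\cite{GJST,Hun}. We also use Kocay's
idea~\cite{Koc} of multiplying subgraph counts, and the exclusion argument of
Greenwell and Hemminger~\cite{GH}. Recovering a sequence from its two ends, as
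in Lemma~\ref{threads}, resembles the treatment of caterpillars
in~\cite{Hun,KQRW}.

Section~\ref{tools} develops these tools. Section~\ref{limbs} counts limbs at
an extra cost that is sublinear in the number of vertices outside a few paths.
Section~\ref{few} deduces that two trees forming a counterexample have
boundedly many leaves, and Section~\ref{bounded} excludes such trees by an
exact computation. Section~\ref{forests} treats disconnected forests.

\section{General Tools}\label{tools}

We write $|R|$ for the number of vertices of $R$. The {\it branches} at a
vertex $v$ of a forest are the trees into which its component falls when $v$ is
deleted, each rooted at its neighbor of $v$. For a directed edge $e=uv$, the
{\it limb} $L(e)$ is the branch at $u$ containing $v$. The {\it opposite} limb
is $L(\bar e)$, where $\bar e=vu$. Two limbs of a tree are disjoint, are
nested, or together cover the tree. A {\it branch vertex} has degree at
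least $3$.

In a rooted tree $R$, let $R_v$ be the subtree formed by $v$ and its
descendants, and let $N_i(R)$ be the number of vertices at depth $i$. A
{\it root path} is a path starting at the root. A {\it copy} of a rooted tree
$Q$ in $R$ is a subtree that contains the root and is isomorphic to $Q$ as a
rooted tree. We write $R*R'$ for the result of identifying the roots of $R$
and $R'$.

A {\it word} $x=x_1\cdots x_r$, whose {\it letters} are rooted trees, denotes
the tree obtained by joining the roots in order along a path, the {\it spine}.
When a root is needed, it is the root of $x_1$. The reversed word is $x^\rev$,
and $0$ is the one-vertex letter. Every rooted tree has a unique expression
$0^iH$ in which the root of $H$ does not have exactly one child. We call $0^i$
its {\it stem} and $H$ its {\it head}.

\begin{definition}
A {\it test} is a real linear combination of functions of the form ``number of
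copies of $Q$ in $R$'', defined on rooted trees $R$. It has {\it cost} at most
$c$ if each $Q$ used has at most $c$ edges.

Similarly, a function $f$ on the directed $p$-vertex paths of a forest has
{\it cost} at most $c$ if $f(P)=\sum_S a(S,P)$, where $S$ ranges over the
subtrees that contain $P$ and have at most $c$ other vertices, and $a(S,P)$
depends only on the isomorphism type of the pair. This includes functions on
vertices and on directed edges.
\end{definition}

For example, $N_i$ is a test of cost $i$. Applying a test of cost $c$ to $L(e)$,
or to the tree hanging from a specified vertex of $P$, gives a function of cost
at most $c$. We use the next lemma throughout without reference.

\begin{lemma}\label{rules}
{\rm(a)} The cost of a product is at most the sum of the costs of its factors.

{\rm(b)} A function of a specified subpath of $P$ costs no more as a function
of $P$. Summing a function over all extensions of $P$ by $j$ vertices raises
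the cost by at most $j$.

{\rm(c)} If $F$ and $F'$ are $k$-equivalent, and a function on the directed
$p$-vertex paths of their disjoint union has cost at most $k-p$, then its sums
over $F$ and over $F'$ are equal.
\end{lemma}
\begin{proof}
For (a), choose one subtree for each factor and group the choices by their
union. For (b), group the terms by the union of the subtree and the path. In
(c), both sums are the same linear combination of the numbers of copies of
trees with at most $k$ vertices.
\end{proof}

\begin{lemma}\label{isolate}
Let $Q,R_1,\ldots,R_N$ be rooted trees, with no $R_j$ isomorphic to $Q$.

{\rm(a)} Some test equals $1$ on $Q$ and equals $0$ on each $R_j$ and on every
tree having no copy of $Q$. It counts only subtrees consisting of a copy of $Q$
and at most $N$ further vertices, so its cost is at most $|Q|-1+N$.

{\rm(b)} If $|Q|\le t$ and each $|R_j|$ exceeds $t$, then some test of cost at
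most $t-1+N$ equals $1$ on $Q$ and equals $0$ on each $R_j$ and on all other
trees with at most $t$ vertices.
\end{lemma}
\begin{proof}
(a) Discard each $R_j$ having no copy of $Q$. For a copy $A$ of $Q$ in $R$, let
$x_i(A)$ count the vertices at depth $i$ that lie outside $A$ and have their
parent in $A$. Let $i_j$ be the least $i$ with $N_i(R_j)>N_i(Q)$, and let $a_j$
be the difference. Every copy $A$ of $Q$ in $R_j$ contains all vertices of
depth less than $i_j$, so $x_{i_j}(A)=a_j$. Hence the test
$\sum_A\prod_j(1-x_{i_j}(A)/a_j)$ is as required.

(b) Use downward induction on $|Q|$. Subtract from the test in (a) suitable
multiples of the tests already found for larger trees with at most $t$
vertices.
\end{proof}

We say that the test in (a) {\it isolates} $Q$ from $R_1,\ldots,R_N$. The next
lemma is a standard halving argument, of the kind used for rank concentration
in polynomial identity testing~\cite{ASS}.

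\begin{lemma}\label{halving}
Let $\Omega$ be a finite set of words of equal length, and let $M\ge1$. Suppose
that in each position, all but at most $M$ of the words have the same letter.
Then every function on $\Omega$ is a linear combination of indicators of
conditions that prescribe the letters in at most $1+\log_2M$ positions.
\end{lemma}
\begin{proof}
Otherwise some nonzero function $\nu$ on $\Omega$ is orthogonal to all these
indicators. If its support has at least two words, then prescribing one letter
can leave between $1$ and $M$ of them. While at least two remain, take a
position where they differ and prescribe a least frequent letter occurring
there. This at least halves their number. In the end one word of the support
remains, contradicting orthogonality.
\end{proof}

We next compare two nonisomorphic rooted trees $R$ and $R'$.

\begin{definition}
Cancel pairs of isomorphic branches at the two roots. If exactly one branch
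remains on each side, then repeat with these two branches. The process stops at
two vertices of the same depth $i$. We say that $R$ and $R'$ {\it diverge at
depth $i$}, and we call the branches left uncancelled at the last step
{\it residual}. Either one side has at least two residual branches, or there is
just one altogether.

Let $\ser R$ be the formal sum of the rooted isomorphism types of the subtrees
of $R$ containing the root. Let $\sigma(R,R')$ be the least number of edges in
a term of $\ser R-\ser{R'}$, and let $\lead(R,R')$ be the sum of the terms with
that many edges.
\end{definition}

Thus $\sigma(R,R')$ is the least cost of a test that separates $R$ from $R'$.
If $|R|=|R'|$, then counting copies of $R$ separates them. If $|R|<|R'|$, then
counting subtrees with $|R|+1$ vertices does. Hence
\begin{equation}\label{sigma}
2\sigma(R,R')\le|R|+|R'|-1.
\end{equation}
If the trees diverge at depth $i$, then for any function $f$ on rooted trees,
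\begin{equation}\label{resid}
\sum_{\mathrm{depth}(v)=i+1}f(R_v)-\sum_{\mathrm{depth}(v)=i+1}f(R'_v)
=\sum_{B\text{ residual in }R}f(B)-\sum_{B\text{ residual in }R'}f(B).
\end{equation}

\begin{lemma}\label{prefix}
Let $Z$ and $Z'$ arise from one rooted tree by identifying a vertex of depth
$i$ with the root of $R$ or of $R'$, respectively. Then $\lead(Z,Z')$ is
obtained from $\lead(R,R')$ by adding $i$ vertices to the stem of each term.
The same holds if, in addition, a vertex of depth greater than $i$ receives
$R'$ in $Z$ and $R$ in $Z'$.
\end{lemma}
\begin{proof}
Consider subtrees with at most $i+\sigma(R,R')$ edges. Those having fewer than
$\sigma(R,R')$ edges in each attached tree cancel. Each of the others consists
of the root path to the vertex of depth $i$ and exactly $\sigma(R,R')$ edges of
the tree attached there.
\end{proof}

\begin{lemma}\label{exchange}
Let a forest $F'$ arise from a forest $F$ by exchanging two nonisomorphic limbs
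$A$ and $B$, attached at vertices outside $A\cup B$. Let $Z$ and $Z'$ be the
limbs opposite to $A$ in $F$ and $F'$, and suppose that they are not
isomorphic. If all terms of $\lead(A,B)$ and $\lead(Z,Z')$ have heads with at
most $h$ vertices, and all terms of $\lead(A,B)$ have stems with more than $h$
vertices, then $F$ and $F'$ are not $(\sigma(A,B)+\sigma(Z,Z')+2)$-equivalent.
\end{lemma}
\begin{proof}
Let $\cS(F)$ be the formal sum of the isomorphism types of the subtrees of $F$.
Let $\circ$ be the bilinear operation that joins two roots by an edge and then
forgets the roots. If $F_0$ has $B$ in both places, then
\[
\cS(F)-\cS(F_0)=\cS(A)-\cS(B)+(\ser A-\ser B)\circ\ser Z,
\]
and the same holds for $F'$ with $Z'$ in place of $Z$. Therefore
\[
\cS(F)-\cS(F')=(\ser A-\ser B)\circ(\ser Z-\ser{Z'}),
\]
and it suffices to show $\lead(A,B)\circ\lead(Z,Z')\ne0$. Encode $0^iH$ by the
monomial $z^iy_H$. When $i+j>h\ge\max\{|H|,|H'|\}$, the tree $0^iH\circ0^jH'$
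has a unique longest path of vertices of degree $2$, so it determines the
monomial $z^{i+j}y_Hy_{H'}$. The claim follows, since a product of nonzero
polynomials is nonzero.
\end{proof}

\begin{lemma}\label{reverse}
If the word $x$ is not a palindrome, then for every rooted tree $B$ the rooted
trees $xB$ and $x^\rev B$ are not isomorphic, and
$2\sigma(xB,x^\rev B)\le|x|-1$.
\end{lemma}
\begin{proof}
Write $x=x_1yx_r$. If $x_1=x_r$, then apply induction to $y$ and $x_rB$ and use
Lemma~\ref{prefix}. Otherwise let $a=|x_1|$ and $b=|x_r|$, with $a\le b$ by
symmetry. If $y$ is a palindrome (possibly empty), then Lemma~\ref{prefix}
and~\eqref{sigma} give the claim. Hence we may assume $|x|\ge a+b+3$. We may
also assume that the roots of $x_1$ and $x_r$ have equal degree, since
otherwise $N_1$ separates the trees.

Cancel the common branches at the roots of $x_1$ and $x_r$; at least one
remains on each side. A remaining branch $Q$ has different multiplicities at
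the roots of $xB$ and $x^\rev B$. Indeed, $Q$ is smaller than the spine branch
$yx_rB$, and it can equal the other spine branch $y^\rev x_1B$ only if it comes
from $x_r$, which increases the difference. Isolate $Q$ from the other types
among the spine branches and the remaining branches, and sum this test over the
children of the root. This separates $xB$ from $x^\rev B$ at cost at most
$|Q|+2+j$, where $j$ is the number of remaining branches that properly contain
a copy of $Q$.

Take $Q$ largest, so that $j=0$. We are done unless $2|Q|>a+b-2$. In that case
a next largest remaining branch $Q'$ satisfies $2|Q'|\le a+b-3$ and has
$j\le1$. It gives the claim unless $j=1$, $2|Q'|=a+b-3$, and $|x|=a+b+3$. Then
$x_r$ is $x_1$ plus a leaf at some depth $i\ge2$, and $y$ has two letters, with
one and two vertices. Hence
\[
\sum_d\bigl(N_d(xB)-N_d(x^\rev B)\bigr)z^d=-z^i(1-z^3)\pm(z^2-z^3).
\]
Thus $N_2$ or $N_3$ separates the trees, which suffices since $|x|\ge8$.
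\end{proof}

\section{Counting Limbs}\label{limbs}

From now on $n$ is large, $k=\FL{n/2}+1$, and $F$ and $F'$ are nonisomorphic
$k$-equivalent $n$-vertex forests. Let $G$ be their disjoint union.

\begin{definition}
Let $w$ be the least integer with $w\ge2$ such that some $40$ paths in $G$
cover all but at most $w$ vertices. Fix such paths, and let $s=\CL{w^{0.9}}$.
A tree is {\it small} if it has at most $s$ vertices. A {\it core edge} is an
edge neither of whose limbs is small. A vertex is {\it $t$-thick} if its
branches other than two largest ones contain at least $t$ vertices altogether.
\end{definition}

In this section and the next, all implied constants are absolute. Note that
$w\le2n$.

\begin{lemma}\label{sparse}
For $t\ge1$, the following hold in $G$.

{\rm(a)} A family of disjoint limbs, each with at least $t$ vertices, has
$O(1+w/t)$ members. In particular, there are $O(w)$ leaves and $O(w)$ branch
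vertices.

{\rm(b)} There are $O(1+w/t)$ vertices that are $t$-thick.

{\rm(c)} Among the directed paths of a given length, $O(w^3)$ have a branch
vertex in a given position.
\end{lemma}
\begin{proof}
(a) A limb that meets one of the $40$ paths contains an end of that path. Thus
all but at most $80$ of the limbs consist of uncovered vertices.

(b) The edges whose two limbs both have at least $t$ vertices form a forest,
which has $O(1+w/t)$ leaves by (a). This bounds the number of vertices having
three branches with at least $t$ vertices. For any other $t$-thick vertex $v$,
let $S_v$ be the union of its branches other than two largest. A vertex inside
one of these branches is not $t$-thick, since fewer than $t$ vertices lie
outside its largest branch. Hence the sets $S_v$ are disjoint, and the argument
for (a) applies to them.

(c) Such a path is determined by the branch vertex and a leaf lying beyond each
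end.
\end{proof}

Let $\cL$ be the set of directed edges $e$ such that $L(\bar e)$ is not small.
The next lemma is the main step.

\begin{lemma}\label{fQ}
For every rooted tree $Q$ there is a test $f_Q$ of cost $|Q|+O(s)$ that equals
$1$ on $Q$, equals $0$ on every tree having no copy of $Q$, and equals $0$ on
$L(e)$ whenever $e\in\cL$ and $L(e)\not\cong Q$.
\end{lemma}
\begin{proof}
Given a vertex $v$ and a depth $j$, the edges $e\in\cL$ such that $v$ has depth
$j$ in $L(e)$ have disjoint opposite limbs. By Lemma~\ref{sparse}(a),
\begin{equation}\label{depth}
\text{$v$ has depth $j$ in $L(e)$ for $O(w^{0.1})$ edges $e\in\cL$.}
\end{equation}
Let $P=p_0\cdots p_m$ be a longest root path in $Q$, and let $h=\CL{w^{0.3}}$.

{\bf Case 1:} {\it Some vertex of $Q$ has distance at least $h$ from $P$.}
Now some $p_i$ has two children whose subtrees have at least $h$ vertices each.
If $e\in\cL$ and $L(e)$ contains a copy of $Q$, then the image of $p_i$ is
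$h$-thick and has depth $i$ in $L(e)$. By Lemma~\ref{sparse}(b)
and~\eqref{depth}, there are $O(w^{0.8})$ such edges $e$. Apply
Lemma~\ref{isolate}(a).

{\bf Case 2:} {\it The greatest distance from $P$ in $Q$ is $h'-1$, where
$h'\le h$.} At most $80$ vertices of a given depth in a limb lie on the $40$
paths. Hence~\eqref{depth} yields
\[
\sum_{e\in\cL}\max\{0,N_j(L(e))-80\}=O(w^{1.1}).
\]
Thus for each $j$, the numbers $N_j(L(e))$ with $e\in\cL$ take $O(w^{0.55})$
distinct values.

Let $\alpha$ be a root-preserving embedding of $Q$ in a rooted tree $R$. Let
$x_{ij}(\alpha)$ count the descendants of $\alpha(p_i)$, exactly $j$ levels
below it, that lie outside $\alpha(Q)$ and have their parent in $\alpha(Q)$.
Put
\[
\tau_i(\alpha)=\prod_{j=1}^{h'}\prod_a\bigl(1-x_{ij}(\alpha)/a\bigr),
\]
where $a$ ranges over the distinct positive values of
$N_j(L(e))-N_j(Q_{p_i})$ for $e\in\cL$. This polynomial has degree
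$O(w^{0.85})$.

Suppose that $R=L(e)$ with $e\in\cL$. Then $R_{\alpha(p_i)}$ is also the limb
of an edge in $\cL$. If it has the same values of $N_1,\ldots,N_{h'}$ as
$Q_{p_i}$, then $\tau_i(\alpha)=1$. Otherwise, at the first level $j$ where
they differ, the difference equals $x_{ij}(\alpha)$, so $\tau_i(\alpha)=0$.
Thus $\tau(\alpha)=\tau_0(\alpha)\cdots\tau_m(\alpha)$ is a binary word that
depends only on $e$ and $\alpha(P)$. By the choice of $h'$, it is the all-$1$
word if and only if $\alpha$ is onto.

Let $\Omega$ consist of all these words and the all-$1$ word. If $Q\ne P$, then
$\alpha(P)$ has a branch vertex in a fixed position, so $|\Omega|=O(w^3)$. If
$Q=P$, then $h'=1$ and $\tau_i(\alpha)$ depends only on the degree of
$\alpha(p_i)$. All but $O(w^3)$ words then have in position $i$ the letter
given by degree $2$ or all have the letter given by degree at most $2$, except
possibly when $i=m$. For $i=m$, the letter is $1$ only when $\alpha(p_m)$ is a
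leaf, and $O(w^2)$ of the paths end at a leaf. In either case
Lemma~\ref{halving} applies with $M=O(w^3)$. It provides a polynomial $\pi$ of
degree $O(\log w)$ that equals $1$ on the all-$1$ word and $0$ on the rest of
$\Omega$. Let
\[
f_Q(R)=\frac1{|\mathrm{Aut}\,Q|}\sum_\alpha\pi(\tau(\alpha)).
\]
A monomial of degree $d$ in the $x_{ij}$ counts choices of $d$ vertices with
parents in $\alpha(Q)$. Hence $f_Q$ is a test of cost
$|Q|+O(w^{0.85}\log w)$, and it has the required values.
\end{proof}

To remove the restriction to $\cL$, call a component {\it tiny} if it has at
most $3s$ vertices and no core edge.

\begin{lemma}\label{exact}
Suppose that at most four components of $G$ are not tiny and that each of them
has more than $3s$ vertices.

{\rm(a)} The indicator of the vertices in tiny components has cost
$O(w^{0.95})$.

{\rm(b)} If no component is tiny, then for every $Q$ the indicator of
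$\{e\colon L(e)\cong Q\}$ has cost $|Q|+O(w^{0.95})$.
\end{lemma}
\begin{proof}
The values of the tests $f_Q$, for small $Q$, on the small rooted trees form a
triangular matrix with unit diagonal. Hence some combination $\beta$ of these
tests equals $1$ on all small rooted trees. It vanishes on $L(e)$ when
$e\in\cL$ and $L(e)$ is not small. Therefore
\[
c(e)=\bigl(1-\beta(L(e))\bigr)\bigl(1-\beta(L(\bar e))\bigr)
\]
is the indicator of the core edges. It has cost $O(s)$, as does the number
$\kappa(v)$ of core edges at $v$. The core edges form a forest with
$O(w^{0.1})$ leaves, so $\kappa$ takes $O(w^{0.05})$ values. By interpolation,
the indicator of $\kappa>0$ has cost $O(w^{0.95})$.

Call a vertex a {\it hub} if it lies in no tiny component and in no small limb.
Every vertex with $\kappa>0$ is a hub. At a hub with $\kappa=0$ all branches
are small, so there are at most four such hubs. Let $\mu(v)$ count the subtrees
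with $3s+1$ vertices that contain $v$ and have at most $s$ vertices in each
branch at $v$. This function is positive at those hubs and vanishes at all
non-hubs. Thus for a suitable polynomial $q$ of degree at most $4$, the
indicator of the hubs is $[\kappa>0]+[\kappa=0]q(\mu)$, where brackets denote
indicators. Its cost is $O(w^{0.95})$.

Outside the tiny components, the non-hubs are partitioned into maximal small
limbs. These are the limbs $L(uv)$ such that $u$ is a hub and $uv$ is not a
core edge. Let $\gamma(e)$ be the sum of
$[v_0\text{ is a hub}]\,(1-c(v_0v_1))$ over the directed paths $v_0\cdots v_j$
with $j\le s$ whose last edge is $e$. Then $\gamma$ has cost $O(w^{0.95})$, and
it is the indicator of the edges $e$ outside the tiny components for which
$L(e)$ is small. The function required in (a) is
$1-[v\text{ is a hub}]-\sum_u\gamma(uv)$, and that in (b) is
$f_Q(L(e))(1-\gamma(\bar e))$.
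\end{proof}

Fix $E=\CL{cw^{0.95}}$, where the absolute constant $c\ge2$ is large enough
that the cost in Lemma~\ref{exact}(b) is at most $|Q|+E-2$. Note that
$E=o(n)$.

\section{Restricting to Trees with Few Leaves}\label{few}

In this section and the next, $F$ and $F'$ are trees, written $T$ and $T'$.
Call a limb {\it light} if it has at most $k-E$ vertices; here $n/3<k-E<n/2$.
By Lemma~\ref{exact}, the two trees have equally many light limbs of each type.
Two light limbs are disjoint or nested, and we call the maximal ones
{\it offshoots}. Working from the largest down and excluding the limbs inside
offshoots already found, we see that $T$ and $T'$ have the same multiset of
offshoots.

The vertices in no offshoot form the {\it middle} of the tree. It is a path,
since three disjoint limbs cannot all fail to be light. The two middles have
the same number of vertices, which is at least $2$ because $T\not\cong T'$.
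Both limbs of an edge of the middle have between $n/2-E$ and $n/2+E$ vertices.
Hence the trees hanging from the internal vertices of the middle have fewer
than $2E$ vertices altogether.

\begin{definition}
We call $T'$ a {\it switch} of $T$ if, for some $r\ge1$,
\[
T=(K_0*R)K_1\cdots K_{r-1}(K_r*R')\quad\text{and}\quad
T'=(K_0*R')K_1\cdots K_{r-1}(K_r*R),
\]
and in both trees the spine of this word lies in the middle.
\end{definition}

\begin{lemma}\label{switch}
Let $T'$ be a switch of $T$, and let $q=\max\{|R|,|R'|\}$ and
$q'=\max\{|K_0|,|K_r|\}$. Then $w=O(E)$, $q+q'=n/2+O(E)$, and $R$ and $R'$
diverge at depth $q-O(E)$. If $K_1\cdots K_{r-1}$ is a palindrome, then $K_0$
and $K_r$ diverge at depth $q'-O(E)$. Otherwise $q'=O(wE)$.
\end{lemma}
\begin{proof}
The four end letters have $n/2+O(E)$ vertices each. Thus $q+q'=n/2+O(E)$, while
$|R|-|R'|$, $|K_0|-|K_r|$, and $|K_1\cdots K_{r-1}|$ are all $O(E)$. Since
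$T\not\cong T'$, we have $R\not\cong R'$, and $K_0\cdots K_r$ is not a
palindrome.

Take a variable $z$ of weight $1$ and, for each rooted tree $C$, a variable
$y_C$ of weight $|C|$. The {\it order} $\ord$ of a nonzero polynomial is the
least weight of a term. For a rooted tree $R$, let
$\Phi_R=\sum_v y_{R_v}z^{\mathrm{depth}(v)-1}$, summed over the vertices other
than the root. If $R$ and $R'$ diverge at depth $i$, then some residual branch
$C$ has at most $\max\{(q-i)/2,O(E)\}$ vertices. By~\eqref{resid}, the monomial
$y_Cz^i$ occurs in $\Phi_R-\Phi_{R'}$. Hence
\begin{equation}\label{half}
2\ord(\Phi_R-\Phi_{R'})\le q+i+O(E).
\end{equation}
The analogous bound holds for $K_0$ and $K_r$ when they differ.

Let $\Gamma(T)$ be the sum of $y_Cy_{C'}z^d$ over the unordered pairs of
disjoint limbs $C,C'$ of $T$, where $d$ is the number of vertices strictly
between their roots. By Lemma~\ref{exact}, applied at both ends of a path,
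$\Gamma(T)$ and $\Gamma(T')$ agree up to weight $k-2E$. Such terms involve only
light limbs, which avoid the spine. The pairs of limbs avoiding the spine
contribute to $\Gamma(T)-\Gamma(T')$ exactly
\[
z(\Phi_R-\Phi_{R'})\Psi,\qquad\text{where}\quad
\Psi=\sum_{i=0}^rz^i(\Phi_{K_i}-\Phi_{K_{r-i}}).
\]
We will see that $\Psi\ne0$. Thus the orders of $\Phi_R-\Phi_{R'}$ and $\Psi$
sum to at least $k-2E$. They are at most $q$ and $q'+O(E)$, respectively, so
they are at least $q-O(E)$ and $q'-O(E)$. By~\eqref{half}, $R$ and $R'$ diverge
at depth $q-O(E)$.

If $K_1\cdots K_{r-1}$ is a palindrome, then
$\Psi=(1-z^r)(\Phi_{K_0}-\Phi_{K_r})\ne0$, and likewise $K_0$ and $K_r$ diverge
at depth $q'-O(E)$.

Otherwise, choose a largest $C$ whose multiplicities $m_i$ as a branch at the
root of $K_i$ satisfy $m_i\ne m_{r-i}$ for some $i$ with $0<i<r$. Note that
$|C|$ and $r$ are $O(E)$. Occurrences of $C$ inside larger branches of
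$K_1,\ldots,K_{r-1}$ cancel in $\Psi$. Hence the coefficient of $y_C$ in $\Psi$
is
\[
p(z)+(1-z^r)(a(z)-b(z)),\qquad\text{where}\quad
p(z)=\sum_{0<i<r}(m_i-m_{r-i})z^i,
\]
and $a$ and $b$ are the coefficients of $y_C$ in $\Phi_{K_0}$ and $\Phi_{K_r}$.
This is nonzero, since $p\ne0$ and $\deg p<r$. Moreover, $b-a$ agrees with the
periodic series $p/(1-z^r)$ up to degree $q'-O(E)$. Now $p$ has coefficients of
both signs, while those of $a$ and $b$ are nonnegative. Thus in this range both
$a$ and $b$ have a term among any $r$ consecutive degrees. It follows that
$K_0$ and $K_r$ have height $q'-O(E)$, and that $K_0$ contains at least
$(q'-O(E))/r$ disjoint limbs isomorphic to $C$. Lemma~\ref{sparse}(a) yields
$q'=O(wE)$.

In both cases, each of $R,R',K_0,K_r$ has a root path missing $O(E)$ of its
vertices. Thus eight paths cover all but $O(E)$ vertices of $G$.
\end{proof}

At most two offshoots have more than $n/3$ vertices. We can therefore fix
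$t\in\{10E,100E,1000E\}$ so that no offshoot has between $n/2-2t$ and $n/2-t/2$
vertices, inclusive.

\begin{definition}
An offshoot is {\it dominant} if it has more than $n/2-t/2$ vertices. A vertex
$v$ is {\it regular} if it has two branches with more than $t$ vertices each,
and deleting them leaves at most $t$ vertices. What is left, rooted at $v$, is
the {\it letter} of $v$. The regular vertices induce disjoint paths, called
{\it threads}. Each thread spells a word, defined up to reversal.
\end{definition}

\begin{lemma}\label{threads}
There is a constant $c'$ with the following property. If in each of $T$ and
$T'$ any set of at most two threads misses more than $c'E\log w$ vertices, then
$T'$ is a switch of $T$.
\end{lemma}
\begin{proof}
{\bf Step 1:} {\it The threads of $T$ and $T'$ spell the same multiset of
words.} Consider the directed paths $v_0\cdots v_{d+1}$ such that $L(v_1v_0)$
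and $L(v_dv_{d+1})$ both have more than $t$ vertices. By Lemma~\ref{exact}, the
indicator of this condition has cost $O(E)$. Assign to such a path the word of
trees hanging from $v_1,\ldots,v_d$, with each tree having more than $t$
vertices replaced by a symbol $\infty$.

A replaced tree is determined by a $t$-thick vertex and two of its branches
with more than $t$ vertices. By Lemma~\ref{sparse}, there are
$O((1+w/t)^3)=O(E)$ such trees. By Lemma~\ref{isolate}(b), the indicator of any
one symbol in a given position therefore has cost $O(E)$. All but $O(w^3)$ of
the words have the letter $0$ in a given position. By Lemma~\ref{halving}, the
indicator of any one word has cost $O(E\log w)$.

The words without $\infty$ are the segments of threads, read in either
direction. Hence for some $d_0=k-O(E\log w)$, each word with at most $d_0$
letters occurs equally often as a segment in $T$ and in $T'$. Subtracting the
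occurrences that extend to the left, we see that each word with at most $d_0-1$
letters begins equally many directed threads. Subtracting again, each word with
at most $d_0-2$ letters is spelled by equally many threads.

For suitable $c'$, any set of at most two threads in one tree has at most
$2d_0-3$ vertices. Thus each tree has at most one further thread. The number of
letters in it is determined, as are its first $d_0-1$ letters from each end (as
an unordered pair). These determine its word up to reversal.

{\bf Step 2:} {\it Assembling the trees.} The internal vertices of the middle
are regular. By the choice of $t$, an end of the middle is regular if and only
if a dominant offshoot is attached to it. Write $T=AWB$, where $W$ is spelled
by the thread meeting the middle. (If there is none, then $W$ is empty and the
middle is the edge joining $A$ and $B$.) Similarly write $T'=A'W'B'$.

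Whether a vertex in an offshoot is regular, and its letter, depend only on that
offshoot. Also, a thread can leave an offshoot only if the offshoot is
dominant. Hence the threads not meeting the middle are the same in both trees,
and Step 1 gives $W'\in\{W,W^\rev\}$.

If no offshoot is dominant, then orient $T'$ so that $W'=W$. The spine is the
middle. Since the offshoots agree, the branches at the roots of $A$ and $B$
together form the same multiset as those of $A'$ and $B'$. Write $A=K_0*R$ and
$A'=K_0*R'$, where $R$ and $R'$ have no common branch. Then $B=K_r*R'$ and
$B'=K_r*R$ for some $K_r$, so $T'$ is a switch of $T$.

Otherwise, orient both trees so that the same dominant offshoot is on the
right. Now $B'=B$. If there is a second dominant offshoot, then it gives
$A'=A$. If there is not, then again $A'=A$, because the offshoots agree and $W$
and $W'$ have the same multiset of letters. Hence $W'=W^\rev\ne W$. Write
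$W=yxy^\rev$, where the first and last letters of $x$ differ. The middle
occupies the same positions in $AWB$ and $AW^\rev B$, and the letters outside
the middle agree. Thus the spine of $x$ lies in the middle of both trees.
Reversing $x$ amounts to exchanging the two limbs beyond its ends, so $T'$ is a
switch of $T$.
\end{proof}

\begin{corollary}\label{reduce}
We have $w=O(1)$. Furthermore, either $T'$ is a switch of $T$, or the two trees
have the same two offshoots with $n/2-O(1)$ vertices, attached at opposite ends
of the middle, each having a root path that misses $O(1)$ of its vertices.
\end{corollary}
\begin{proof}
If $T'$ is a switch of $T$, then $w=O(E)$. Otherwise, at most two threads cover
all but $O(E\log w)$ vertices of one tree, say $T$. Their intersections with
the offshoots form at most four paths, which appear also in $T'$. Hence
$w=O(E\log w)$ in either case. Since $E=O(w^{0.95})$, both $w$ and $E$ are
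bounded.

In the second case, a thread with more than $t$ vertices cannot lie in the
letter of a regular vertex. Thus two such threads are joined end to end, and
one path covers all but $O(1)$ vertices of $T$. This path crosses the middle
and enters the two offshoots described. Their sizes force them to lie at
opposite ends of the middle in $T'$ as well.
\end{proof}

\section{The Case of Trees with Few Leaves}\label{bounded}

We now consider a sequence of counterexamples with $n\to\infty$ and $w$
bounded. Call a vertex a {\it node} if its degree is not $2$. The number of
nodes and their degrees are bounded. By passing to a subsequence, we may assume
that the graphs $G$ are subdivisions of one forest and that each distance or
size under discussion is either constant ({\it bounded}) or tends to infinity
({\it unbounded}). All statements concern sufficiently late members of the
sequence. A {\it cluster} is a maximal set of nodes at bounded distances from
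each other.

For constant $m$, the first $m$ levels of any rooted subtree have bounded size.
By Lemma~\ref{isolate}(b), any function of these levels is therefore given by a
test of bounded cost.

\begin{lemma}\label{noswitch}
The tree $T'$ is not a switch of $T$.
\end{lemma}
\begin{proof}
Use the notation of Lemma~\ref{switch}. If $q'$ is unbounded, then
$K_1\cdots K_{r-1}$ is a palindrome, so $T'$ is also the switch of $T$ that
exchanges $K_0$ and $K_r$. Hence we may assume that $q$ is unbounded.

Since $R$ and $R'$ diverge at depth $q-O(1)$, we can write $R=R_0*(0A)$ and
$R'=R_0*(0B)$ with $R_0$ bounded. By Lemma~\ref{prefix}, the terms of
$\lead(A,B)$ have unbounded stems and bounded heads. Let
$x=(K_0*R_0)K_1\cdots K_{r-1}(K_r*R_0)$, so that $T=AxB$ and $T'=BxA$. The word
$x$ is not a palindrome, and the limbs opposite to $A$ are $xB$ and $x^\rev B$.

If $q'$ is bounded, then so is $|x|$, and the terms of $\lead(xB,x^\rev B)$ are
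bounded, by Lemma~\ref{reverse}. If $q'$ is unbounded, then
$\lead(xB,x^\rev B)=\lead(K_0,K_r)$, and its terms have bounded heads, by
Lemmas~\ref{prefix} and~\ref{switch}. Thus Lemma~\ref{exchange} applies.
However, \eqref{sigma} and Lemma~\ref{reverse} yield
\[
\sigma(A,B)+\sigma(xB,x^\rev B)+2
\le\frac{|A|+|B|-1}2+\frac{|x|-1}2+2=\frac n2+1,
\]
which contradicts $k$-equivalence.
\end{proof}

To finish, we count paths that join two nodes. Call a test {\it anchored} if it
vanishes on all trees whose root has exactly one child. One such test is
$\psi=N_1-1$, and $\psi f$ is anchored for every test $f$. For an anchored test
$\phi$, let $M_d(\phi)$ be the sum of $\phi(L(v_1v_0))\psi(L(v_{d-1}v_d))$ over
all directed paths $v_0\cdots v_d$. Only paths joining nodes contribute. By
Lemma~\ref{rules}(c),
\begin{equation}\label{afford}
\text{$M_{j+1}(\phi)$ is the same in $F$ and $F'$ whenever
$2\cost\phi\le n-2j-4$.}
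\end{equation}

\begin{theorem}\label{trees}
For large $n$, any two $k$-equivalent $n$-vertex trees are isomorphic.
\end{theorem}
\begin{proof}
Take a sequence of counterexamples. By Corollary~\ref{reduce} and
Lemma~\ref{noswitch}, we can write $T$ and $T'$ as words with bounded letters
that agree outside the middle, which is bounded and occupies the same positions
in both. Apart from the two clusters at the ends, each cluster corresponds to a
{\it gadget}. This is a bounded word whose first and last letters are not $0$,
with an unbounded run of $0$s on each side.

The two trees have the same multiset of balls of any constant radius. Balls
centered at nodes far from the middle lie in the common offshoots. Hence the
gadgets $g$ and $g'$ at bounded distance from the middle in $T$ and $T'$ are
both absent or are equal up to reversal. They are not absent, since
$T\not\cong T'$. If $g'=g^\rev$, then for a suitable word $W=0^ag0^b$ we have
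$T=AWB$ and $T'=AW^\rev B$. As at the end of the proof of Lemma~\ref{threads},
this makes $T'$ a switch of $T$.

Therefore $g'=g\ne g^\rev$, which requires $|g|\ge5$. After interchanging the
trees if necessary,
\[
T=A\,g\,0^pB\qquad\text{and}\qquad T'=A\,0^pg\,B,
\]
where $p\ge1$ is bounded, and $A$ and $B$ have unbounded stems and $n/2+O(1)$
vertices each. The words $g0^p$ and $0^pg$ differ in their first and last
letters, so their spines lie in the middle. If $A\cong B$, then
$T'\cong Ag^\rev0^pB$ is a switch of $T$. Hence $A\not\cong B$.

Let $D=g0^n$ and $D'=g^\rev0^n$. For an anchored test $\phi$ of bounded cost,
put $\alpha_\phi=\sum_{v\in A}\phi(A_v)z^{\mathrm{depth}(v)}$. Define
$\beta_\phi$, $\delta_\phi$, and $\delta'_\phi$ in the same way from $B$, $D$,
and $D'$, in the last two cases summing only over the vertices of the gadget.
A pair of nodes contributes equally in $T$ and $T'$ unless exactly one of them
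lies in $g$. Hence the generating function $\sum_dM_d(\phi)z^d$ for $T$ exceeds
that for $T'$ by
\begin{equation}\label{shift}
z(1-z^p)\bigl(\alpha_\phi\delta_\psi+\alpha_\psi\delta_\phi
-\beta_\phi\delta'_\psi-\beta_\psi\delta'_\phi\bigr).
\end{equation}

Suppose that, reading away from the roots, $A$ has the gadget $g^\rev$ and $B$
has the gadget $g$, both starting at depth $i$. They contribute $z^i\delta'$ to
$\alpha$ and $z^i\delta$ to $\beta$, and these contributions cancel
in~\eqref{shift}. Discard all such pairs of gadgets. Let $i$ and $i'$ be the
least depths of remaining nodes in $A$ and $B$, and let $H$ and $H'$ be the
subtrees rooted at these nodes. With $j=\min\{i,i'\}$, the coefficient of
$z^{j+1}$ in~\eqref{shift} is
\[
\nu(\phi)=[i=j]\bigl(\phi(H)\psi(D)+\psi(H)\phi(D)\bigr)
-[i'=j]\bigl(\phi(H')\psi(D')+\psi(H')\phi(D')\bigr).
\]
Here $\psi(D),\psi(D')>0$ and $\psi(H),\psi(H')\ne0$. Also
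$n\ge i+i'+|H|+|H'|+|g|+1$, so~\eqref{afford} gives
\begin{equation}\label{budget}
\nu(\phi)=0\quad\text{whenever}\quad2\cost\phi\le|H|+|H'|+|g|-3.
\end{equation}
In particular, $\nu(\psi)=0$. This forces $i=i'$ and
$\psi(H)\psi(D)=\psi(H')\psi(D')$. Calling this nonzero product $\rho$, we have
\[
\nu(\psi f)=\rho\bigl(f(H)+f(D)-f(H')-f(D')\bigr).
\]
Since $|A|-|B|$ is bounded, $H$ and $H'$ are both bounded or both unbounded.

{\bf Case 1:} {\it $H$ and $H'$ are unbounded.} They begin with gadgets that
were not discarded, and $g\ne g^\rev$. Hence the multisets $\{H,D\}$ and
$\{H',D'\}$ differ after truncation at a large constant depth. Some $f$ of
bounded cost therefore has $\nu(\psi f)\ne0$, contradicting~\eqref{budget}.

{\bf Case 2:} {\it $H$ and $H'$ are bounded and isomorphic.} By
Lemma~\ref{reverse}, some test $f$ separating $D$ from $D'$ satisfies
$2\cost(\psi f)\le|g|+1$. Since $\nu(\psi f)\ne0$, this
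contradicts~\eqref{budget} unless $|H|=1$. When $|H|=1$, the condition
$A\not\cong B$ implies that a pair of gadgets was discarded. Their vertices off
the spine raise our lower bound on $n$, and hence the bound in~\eqref{budget},
by at least $2$. Again we have a contradiction.

{\bf Case 3:} {\it $H$ and $H'$ are bounded and not isomorphic.} Since
$\psi(H)$ and $\psi(H')$ have the same sign, both trees have at least three
vertices. By symmetry, assume $|H|\le|H'|$. Let $\phi$ isolate $H$ from
$H',D,D'$. This test is anchored, and $\nu(\phi)=\psi(D)\ne0$. Its cost is at
most $|H|+1$, or at most $|H|+2$ if $H'$ contains a copy of $H$. This
contradicts~\eqref{budget} unless $H'$ is $H$ plus a leaf and $|g|=5$.

In that event $g$ has two letters, with two and three vertices. Hence
$\sum_d(N_d(D)-N_d(D'))z^d$ is $\pm z(1-z)$ or $\pm z^2(1-z)$. Choose $d\le3$
with $N_d(D)<N_d(D')$. Since $N_d(H)\le N_d(H')$, we have $\nu(\psi N_d)\ne0$.
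The cost is at most $4$, while the bound in~\eqref{budget} is at least $9$.
This final contradiction completes the proof.
\end{proof}

\section{The Case of Disconnected Forests}\label{forests}

Let $F$ and $F'$ be a counterexample to Theorem~\ref{main}, and delete their
common components. The remaining forests are still $k$-equivalent. A largest
remaining component has more than $k$ vertices, since otherwise counting its
copies would distinguish them. Thus we still have a counterexample, with more
than half as many vertices.

Redefining $n$ and $k$, we may assume that $F$ and $F'$ have no common
component. They have equally many edges and hence equally many components, at
least two by Theorem~\ref{trees}. Each has a component with at least $k$
vertices; call these $X$ and $X'$. The other components have fewer than $k$
vertices, and we call them {\it minor}.

\begin{lemma}\label{two}
Each of $F$ and $F'$ has exactly one minor component, and all four components
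have $n/2+O(E)$ vertices.
\end{lemma}
\begin{proof}
Let $Y$ be a minor component; it occurs in only one of the forests. If $Y$ has
a core edge with limbs $A$ and $B$, then $f_A(L(e))f_B(L(\bar e))$ is the
indicator of the edges of $G$ having these two limbs. Its sums over $F$ and
$F'$ differ, so $|Y|\ge k-O(s)$.

Suppose that $Y$ has no core edge and $|Y|>3s$. Root $Y$ at a centroid, where
all branches are small. If a component of $G$, rooted at $v$, contains a copy
of $Y$, then $v$ is $s$-thick. By Lemmas~\ref{isolate} and~\ref{sparse}, the
indicator of the vertices at which the rooted component is $Y$ has cost
$|Y|+O(s)$. Again $|Y|\ge k-O(s)$.

Thus every component that is not tiny has more than $n/3$ vertices, and
Lemma~\ref{exact}(a) applies. If there are tiny components, let $Y$ be a
largest one. Multiply the indicator that $v$ lies in a tiny component by the
number of subtrees isomorphic to $Y$ that contain $v$. This function has cost
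$O(E)$ and has different sums over $F$ and $F'$, a contradiction.
\end{proof}

Let $Y$ and $Y'$ be the minor components of $F$ and $F'$. By $k$-equivalence,
$X$ and $X'$ have a common $k$-vertex subtree, $Y$ is a subtree of $X'$ or
$Y'$, and $Y'$ is a subtree of $X$ or $Y$. Since $Y\not\cong Y'$, we conclude
that
\begin{equation}\label{share}
\text{each of $Y$ and $Y'$ is a subtree of $X$ or $X'$.}
\end{equation}
In particular, the four components differ from each other only by deleting and
adding $O(E)$ vertices.

In the next two proofs we root components at the center of a specified subtree.
When that center is an edge, the root is a new vertex subdividing it, which we
ignore when counting vertices. We also use the proof of Lemma~\ref{rules} in
the following form. If a product of tests has different sums over the possible
roots in $F$ and in $F'$, then $G$ has a subtree with more than $k$ vertices
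that is a union of subtrees counted by the factors, one for each factor.

\begin{lemma}\label{wbound}
We have $w=O(1)$.
\end{lemma}
\begin{proof}
It suffices to cover all but $O(E)$ vertices of $X$ or $X'$ by eight paths. The
same then holds for all four components, so $w=O(E)$.

By~\eqref{share}, we may assume that $X$ has the largest diameter. Root each
component having this diameter at its center. Our first factor counts the paths
of this length centered at the root. It is positive at the chosen roots and is
zero at all other possible roots.

For each other rooted component, we add a factor that vanishes on it but not on
$X$. When possible, use $N_j$ minus a constant. This fails only for a component
whose level sizes all equal those of $X$, which must be $X'$. In that event $X$
and $X'$, diverging at depth $i$, have equally many residual branches, at least
two each. Choose a residual branch $B$, from either side, that minimizes the
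number of its vertices left uncovered by four root paths. Let $f$ isolate $B$
from the other types of residual branches. By~\eqref{resid}, the test
$\sum_{\mathrm{depth}(v)=i+1}f(R_v)$ separates $X$ from $X'$, and we use this
test minus a constant.

The product is nonzero only at the root of $X$. Hence some union $S$ of counted
subtrees has more than $k$ vertices. It lies in a component $Z\in\{X,X'\}$, is
rooted at the center of $Z$, and misses $O(E)$ vertices of $Z$. If $S$ is a
union of at most five root paths, then we are done.

Otherwise, $S$ consists of at most four root paths, together with a subtree
$S_1$ counted by $f$ at a vertex of depth $i+1$ and the root path to that
vertex. All but at most one of the residual branches of $Z$ meet $S$ only in
the four paths. Hence there are $O(E)$ residual branches, and one of them is
covered by four root paths except for $O(E)$ vertices. The same then holds for
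$B$. By Lemma~\ref{isolate}(a), $S_1$ is a copy of $B$ plus $O(E)$ vertices.
Thus eight paths cover all but $O(E)$ vertices of $Z$.
\end{proof}

We again pass to a sequence of counterexamples, with the conventions of
Section~\ref{bounded}. An {\it end} of a component is a cluster that meets only
one of the unbounded paths joining clusters. The number $r$ of ends is the
maximum number of disjoint unbounded limbs, so it is the same for all four
components.

\begin{lemma}
Each component has exactly two ends.
\end{lemma}
\begin{proof}
Suppose $r\ge3$. In each component, take the smallest subtree containing all
vertices that have at least three unbounded branches. Exactly $r$ unbounded
limbs hang from it. Extend it by a path with $m$ vertices toward the end in
each of these limbs, where $m$ is a large constant, and call the result the
{\it frame}. The four frames are isomorphic, since the components differ in
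boundedly many vertices.

Each component contains just one copy of the frame. Indeed, $m$ exceeds the
size of every bounded branch at a branch vertex, so a copy must use all the
vertices with three unbounded branches and all their unbounded branches. For
large $m$, the $r$ extending paths are then forced. Root each component at the
center of its frame. The test $f_0$ that counts frames centered at the root
equals $1$ at these four roots and $0$ at all other possible roots.

A union of the frame, fewer than $r$ root paths, and boundedly many other
vertices misses an unbounded part of its component. Hence it has at most $k$
vertices. The test $N=\sum_{j\le n}N_j$ counts root paths and gives the size of
the tree. Thus $f_0N$ and $f_0N^2$ each have equal sums over $F$ and $F'$,
which yields $|X|=|X'|$ and $|Y|=|Y'|$.

Let $f^*$ be a test separating $X$ from $X'$, chosen as in Lemma~\ref{wbound},
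except that $B$ is now a residual branch of $X$ containing the fewest ends. The
branch $B$ contains at most $r/2$ ends. Hence each subtree counted by $f^*$ is
covered by $\FL{r/2}$ root paths and boundedly many other vertices. The product
$f_0\cdot(N-N(Y))\cdot f^*$ has different sums over $F$ and $F'$. Since
$1+\FL{r/2}<r$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each component now has one of two forms. If it has a gadget, then it is
$A\tau B$, where the {\it trunk} $\tau$ is the word running from its first
gadget to its last, and $A$ and $B$ have unbounded stems and bounded heads.
Otherwise it is $H0^dH'$, where $H$ and $H'$ are bounded heads.

Let $m$ be a large constant. By Lemma~\ref{exact}(b), $F$ and $F'$ have the
same multiset of limbs with $k-m$ vertices. Each component has exactly two such
limbs, cut off inside the stems near its two heads. In the first form these
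limbs reveal the pairs $(A,\tau)$ and $(B,\tau^\rev)$. In the second they
reveal $H$ and $H'$.

{\bf Case 1:} {\it Some component has a trunk $\tau$.} If it were the only
component of its forest with trunk $\tau$ or $\tau^\rev$, then it would occur
in the other forest as well. Hence, with suitable names,
\[
F=A\tau B+A'\tau B'\qquad\text{and}\qquad F'=A'\tau B+A\tau B',
\]
where $A\not\cong A'$ and $B\not\cong B'$. Lemma~\ref{exchange} applies to the
exchange of $A$ and $A'$; the heads in $\lead(\tau B,\tau B')$ are bounded by
Lemma~\ref{prefix}. By~\eqref{sigma},
$\sigma(A,A')+\sigma(\tau B,\tau B')+2\le n/2+1$, a contradiction.

{\bf Case 2:} {\it No component has a trunk.} Write
$F=H_10^{d_1}H_2+H_30^{d_2}H_4$ with $d_1\le d_2$. The forest $F'$ has the same
four heads, joined by runs of lengths $d_1'\le d_2'$ with the same sum. We may
assume $d_1\le d_1'$. The only paths contributing to $M_{d_1+1}(\phi)$ join the
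roots of the two heads of a component whose run has length $d_1$.

If $d_1<d_1'$, then $d_2\ge d_1+2$, so $n\ge2d_1+6$. Now $M_{d_1+1}(\psi)$ is
nonzero in $F$ and zero in $F'$, contradicting~\eqref{afford}. Hence $d_1=d_1'$
and $d_2=d_2'$.

Suppose that a component of $F$ and a component of $F'$ have runs of equal
length and a common head. Then $F'$ arises from $F$ by exchanging two limbs,
each consisting of a run and one of its heads. The opposite limbs are the other
two heads. As in Case 1, Lemma~\ref{exchange} and~\eqref{sigma} give a
contradiction.

Therefore $d_1<d_2$, the component of $F'$ with the shorter run has heads $H_3$
and $H_4$, and neither of these is isomorphic to $H_1$ or $H_2$. Let $a$ be the
number of the four heads having more than one vertex, so $a\ge2$. Let $H$ be a
smallest of these, let $h=|H|\ge3$, and let $b\le a-1$ be the number of heads
larger than $H$. A test $\phi$ isolating $H$ from the other types of heads is
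anchored and has cost at most $h-1+b$. The value $M_{d_1+1}(\phi)$ is nonzero
in exactly one of $F$ and $F'$. On the other hand,
$n\ge2d_1+1+ah+b+(4-a)$, so
\[
n-2d_1-4-2\cost\phi\ge(a-2)h+3-a-b\ge a-2\ge0.
\]
This contradicts~\eqref{afford} and completes the proof.
\end{proof}

\end{document}
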